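\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{defpropo}[theor]{Definition-Proposition}
\newtheorem{rmke}[theor]{Remark}
\newenvironment{theo}{\begin{theor}\normalfont\sffamily}{\end{theor}}
\newenvironment{prop}{\begin{propo}\normalfont\sffamily}{\end{propo}}
\newenvironment{defprop}{\begin{defpropo}\normalfont\sffamily}{\end{defpropo}}
\newenvironment{rmk}{\begin{rmke}\normalfont}{\end{rmke}}
\newenvironment{proof}{\par\medskip\noindent\textbf{Proof: }}{\hfill$\square$\par\medskip}
\newenvironment{ex}{\par\medskip\noindent\textbf{Example: }}{\par\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\title{\textsc{Short proofs in the cyclic homology\\
of Hopf algebras and group algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

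\begin{document}
\maketitle

\begin{abstract}
Taillefer attached a cyclic module to a Hopf algebra equipped with a grouplike
element and two characters, and showed that the cyclic homology of a group
algebra is a direct sum of the resulting homologies of centralizers. We give
short proofs of both results, over any commutative ring. The decomposition comes
from a filtration of the Hochschild complex whose successive quotients are
contracted by splitting a single letter in two. The relation $t_n^{n+1}=\id$ is
reduced to the case $n=1$, which is the hypothesis.
\end{abstract}

\section{Introduction}

The cyclic cohomology of Hopf algebras is due to Connes and Moscovici (see
\cite{CM}). A homological version was defined by Taillefer \cite{T} and,
independently, by Khalkhali and Rangipour \cite{KR1}. Theorem 3.4 of \cite{T}
expresses the cyclic homology of a group algebra as the direct sum, over the
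conjugacy classes, of the Hopf cyclic homologies of the centralizers. It is a
form of the decomposition of Burghelea \cite{B} and of Karoubi and Villamayor
\cite{KV}. Our aim is a simpler proof of this theorem, and of the construction
on which its statement rests (\cite{T}, Definition-Proposition 2.1).

The proof of the decomposition in \cite{T} follows \cite{L}, 7.4. It identifies
each summand of the Hochschild complex with a complex computing group homology,
and then applies Shapiro's lemma, Connes' exact sequence and the five lemma.
Group homology can be avoided. One attaches to a word $(g_0,\ldots,g_n)$ its
cyclic products, chooses elements conjugating them to a fixed representative,
and uses these to build a retraction onto the centralizer and a homotopy with
$n+1$ terms. Accounts of this method, which is the closest to ours, are in
\cite{CY}, \S1.3 and \cite{E}, \S2; it can also be phrased as an equivalence of
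groupoids \cite{K}. We borrow the cyclic products and the conjugating elements.
What we add is a filtration, by the number of cyclic products that differ from
the representative. With it no retraction is needed, and the homotopy has one
term and changes one letter. Pairing a word with the word obtained by splitting
it at the first suitable place is a familiar device in algebraic Morse theory
(\cite{S}, \cite{JW}), but we have not seen it applied to this decomposition,
and we use no result of that theory.

As for the cyclic module itself, \cite{T} and \cite{KR1} establish
$t_n^{n+1}=\id$ by computing the successive powers of $t_n$. The shorter proofs
of \cite{KR2} and \cite{HKRS} use invariant chains, an idea which appears in
cohomology in \cite{Cr}. There one turns the involution hypothesis into a
compatibility condition, shows that this condition makes the coinvariants of an
auxiliary module stable under the operators, and identifies these coinvariants
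with $H^{\ot n}$. We use only an embedding $\theta$. For trivial characters,
$\theta$ and its commutation with the cyclic operator are in \cite{KR1},
Proposition 3.2, under the involution hypothesis. Our observation is that, with
a suitable twist, this commutation holds without that hypothesis. It shows that
$t_n^{n+1}=f^{\ot n}$ for a map $f$ independent of $n$, and $f$ is then read off
at $n=1$. Coinvariants and compatibility conditions are not needed.

Section 2 constructs the cyclic module and Section 3 proves the decomposition.
Section 3 needs only the definitions of Section 2. We do not revisit the
computations of examples in \cite{T}.

Throughout, $k$ is an arbitrary commutative ring. We use the definition of
cyclic homology by the cyclic bicomplex (\cite{L}, 2.1 and 2.5). For a cyclic
module $M$, this is the first quadrant bicomplex $CC(M)$ whose columns are
alternately $(M,b)$ and $(M,-b')$, where on $M_n$
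$$b=\sum_{i=0}^{n}(-1)^id_i,\qquad b'=\sum_{i=0}^{n-1}(-1)^id_i$$
(both are zero on $M_0$), and whose horizontal maps are polynomials in the
cyclic operator. The degeneracies do not enter.

\section{The cyclic module of a Hopf algebra}

\noindent\textbf{Data: } $H$ is a Hopf algebra over $k$, with comultiplication
$\Delta a=a^{(1)}\ot a^{(2)}$, counit $\varepsilon$ and antipode $S$. We fix a
grouplike element $\pi$ and characters $\alpha,\beta$ such that
$\alpha(\pi)=\beta(\pi)=1$. Convolution is written $*$, and powers of maps refer
to composition. Put
$$S_\pi(a)=\pi S(a),\qquad w=\alpha*S_\pi .$$

\begin{defprop}[\cite{T}, 2.1]\label{cyc}
Let $C_n=C_n^{(\pi,\alpha,\beta)}(H)=H^{\ot n}$ for $n\ge0$. On
$a_1\ot\cdots\ot a_n$, let the face $d_0$ apply $\alpha$ to $a_1$, let $d_i$
multiply $a_i$ and $a_{i+1}$ for $0<i<n$, and let $d_n$ apply $\beta$ to $a_n$.
Let the degeneracy $s_i$ insert $1$ after the first $i$ factors, for
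$0\le i\le n$. Set $t_0=\id$ and, for $n\ge1$,
$$t_n(a_1\ot\cdots\ot a_n)=w(a_1^{(1)}\cdots a_n^{(1)})\ot
a_1^{(2)}\ot\cdots\ot a_{n-1}^{(2)}\,\beta(a_n^{(2)}).$$
These operators satisfy all the relations of a cyclic module other than
$t_n^{n+1}=\id$, and
$$t_n^{n+1}=\bigl((\alpha*S_\pi*\beta)^2\bigr)^{\ot n}.$$
They therefore define a cyclic module if and only if
$(\alpha*S_\pi*\beta)^2=\id$. In that case its cyclic homology is denoted by
$HC_*^{\pi,\alpha,\beta}(H)$.
\end{defprop}

\begin{proof}
Since $S$ reverses products and coproducts, the antipode axiom gives
\begin{equation}\label{w}
\alpha w=\varepsilon,\qquad
w(a^{(1)}x)\,a^{(2)}=\alpha(a)\,w(x),\qquad
\Delta w(a)=S_\pi(a^{(2)})\ot w(a^{(1)}).
\end{equation}
Define $\sigma=(w\circ S_\pi)*\beta$, that is,
$\sigma(a)=\pi S^2(a^{(1)})\pi^{-1}\,\alpha(Sa^{(2)})\,\beta(a^{(3)})$.
Being the convolution of an algebra endomorphism with two characters, $\sigma$
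is an algebra endomorphism of $H$. We have $\sigma(\pi)=\pi$ and
$\alpha\sigma=\beta$.

Let $D_n=H^{\ot(n+1)}$ carry the usual $\sigma$-twisted Hochschild operators
(\cite{GJ}; \cite{KR2}, \S2). On $x_0\ot\cdots\ot x_n$, the face $d_i$
multiplies $x_i$ and $x_{i+1}$ for $i<n$, the degeneracy $s_i$ inserts $1$ after
$x_i$, and
$$\tau(x_0\ot\cdots\ot x_n)=\sigma(x_n)\ot x_0\ot\cdots\ot x_{n-1},
\qquad d_n=d_0\tau .$$
These visibly satisfy the relations of a cyclic module, except that
$\tau^{n+1}=\sigma^{\ot(n+1)}$.

Write $\rho(v)=v^{(-1)}\ot v^{(0)}$ for the diagonal left coaction of $H$ on its
tensor powers, and let $\theta=(w\ot\id)\rho:C_n\to D_n$. Thus $\theta(1)=\pi$
in degree $0$, and
$$\theta(a_1\ot\cdots\ot a_n)=w(a_1^{(1)}\cdots a_n^{(1)})\ot
a_1^{(2)}\ot\cdots\ot a_n^{(2)}.$$
As $\alpha w=\varepsilon$, the map $\alpha\ot\id$ is a left inverse of $\theta$.

We claim that $\theta t_n=\tau\theta$. For $n=0$ this says $\sigma(\pi)=\pi$.
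For $n\ge 1$, take $v\in H^{\ot(n-1)}$ and $a\in H$. Then
$t_n(v\ot a)=w(v^{(-1)}a^{(1)})\ot v^{(0)}\beta(a^{(2)})$, and the last identity
in (\ref{w}) yields
\begin{align*}
\rho\, t_n(v\ot a)
&=\pi S(a^{(2)})\,S(v^{(-2)})v^{(-1)}\,\beta(a^{(3)})
   \ot w(v^{(-3)}a^{(1)})\ot v^{(0)}\\
&=S_\pi(a^{(2)})\,\beta(a^{(3)})\ot w(v^{(-1)}a^{(1)})\ot v^{(0)} .
\end{align*}
Applying $w$ to the first factor gives
$\sigma(a^{(2)})\ot w(v^{(-1)}a^{(1)})\ot v^{(0)}=\tau\theta(v\ot a)$, as
claimed.

The map $\theta$ commutes with the degeneracies and with $d_i$ for $0<i<n$,
because $\Delta$ is an algebra map. It commutes with $d_0$ by the second
identity in (\ref{w}). It commutes with $d_n$ because $d_n=d_0t_n$ on $C_n$, by
the first. Since $\theta$ is injective, $C_*$ inherits every relation that holds
among the operators of $D_*$.

Finally, $t_n^{n+1}=(\alpha\ot\id)\,\tau^{n+1}\theta
=(\alpha\ot\id)\,\sigma^{\ot(n+1)}\theta$, that is,
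$$t_n^{n+1}(a_1\ot\cdots\ot a_n)=\chi(a_1^{(1)}\cdots a_n^{(1)})\;
\sigma(a_1^{(2)})\ot\cdots\ot\sigma(a_n^{(2)}),$$
where $\chi=\alpha\sigma w=\beta w=\alpha*(\beta S)$. This $\chi$ is a
character, so $t_n^{n+1}=(\chi*\sigma)^{\ot n}$. Taking $n=1$ shows that
$\chi*\sigma=t_1^2$, and $t_1=\alpha*S_\pi*\beta$ by definition.
\end{proof}

\begin{ex}
Let $H=kZ$, where $Z$ is a group containing $\pi$ in its centre, and let
$\alpha=\beta=\varepsilon$. The outer faces drop the first and the last entry of
$(g_1,\ldots,g_n)$, and
\begin{equation}\label{tgroup}
t_n(g_1,\ldots,g_n)=(\pi(g_1\cdots g_n)^{-1},g_1,\ldots,g_{n-1}).
\end{equation}
Here $t_1^2=\id$, so $HC_*^{\pi,\varepsilon,\varepsilon}(kZ)$ is defined.
Moreover $\sigma=\id$, so $D_*$ is the ordinary cyclic module of the algebra
$kZ$.
\end{ex}

\section{Cyclic homology of group algebras}

Let $G$ be a discrete group and $R$ a set of representatives of its conjugacy
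classes. For $\pi\in R$, the example above applies to the centralizer $G_\pi$.

The ordinary cyclic module $C_*(kG)$ has as basis the words
$g=(g_0,\ldots,g_n)$ with letters in $G$. Its cyclic operator is
$tg=(g_n,g_0,\ldots,g_{n-1})$, its face $d_i$ multiplies $g_i$ and $g_{i+1}$ for
$i<n$, and $d_ng=(g_ng_0,g_1,\ldots,g_{n-1})$. Picture the word around a circle.
It has $n+1$ \emph{gaps}, gap $i$ being the one after $g_i$. We \emph{label}
gap $i$ with the product of all the letters, read from that gap:
$$p_i=g_{i+1}\cdots g_n\,g_0\cdots g_i\qquad(0\le i\le n).$$
With indices taken modulo $n+1$,
\begin{equation}\label{conj}
p_{i-1}\,g_i=g_i\,p_i .
\end{equation}
The operators act simply on the list $(p_0,\ldots,p_n)$: the face $d_i$ deletes
$p_i$, the degeneracy $s_i$ repeats $p_i$, and $t$ rotates the list.

Call a gap \emph{good} if its label lies in $R$, and \emph{bad} otherwise. Let
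$F_m\subset C_*(kG)$ be spanned by the words with at most $m$ bad gaps. Each
$F_m$ is stable under the faces and under $t$, and $F_0$ is a cyclic submodule.
We first identify $F_0$.

\begin{prop}\label{bottom}
The maps
$\theta_\pi(g_1,\ldots,g_n)=(\pi(g_1\cdots g_n)^{-1},g_1,\ldots,g_n)$
define an isomorphism of cyclic modules
$$\bigoplus_{\pi\in R}C_*^{(\pi,\varepsilon,\varepsilon)}(kG_\pi)
\stackrel{\sim}{\longrightarrow}F_0 .$$
\end{prop}

\begin{proof}
By (\ref{conj}) the labels of a word are conjugate. So a word has no bad gap
exactly when its labels all equal the same $\pi\in R$. By (\ref{conj}) again,
this means that $g_0\cdots g_n=\pi$ and that every $g_i$ lies in $G_\pi$.
Forgetting $g_0$ is a bijection from these words to $G_\pi^n$, with inverse
$\theta_\pi$. It carries the faces and degeneracies of $C_*(kG)$ to those of
Definition-Proposition \ref{cyc}, and $t$ to (\ref{tgroup}).
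\end{proof}

The rest of the filtration carries no homology:

\begin{prop}\label{layers}
For $m\ge1$, the quotient $F_m/F_{m-1}$ is contractible, both for $b$ and for
$b'$.
\end{prop}

\begin{proof}
The quotient has as basis the words with exactly $m$ bad gaps, and in it the
face at a bad gap is zero. For each $x\in G\setminus R$, fix $c(x)\in G$ with
$c(x)\,x\,c(x)^{-1}\in R$. Given a basis word $g$, let $j$ be its first bad gap,
put $c=c(p_j)$, and split the letter $g_j$:
$$g^+=(g_0,\ldots,g_{j-1},\;g_jc^{-1},\;c,\;g_{j+1},\ldots,g_n),
\qquad h(g)=(-1)^jg^+ .$$
The labels of $g^+$ are $(p_0,\ldots,p_{j-1},\,cp_jc^{-1},\,p_j,\ldots,p_n)$.
The new gap is good, so $g^+$ is again a basis word, and $d_jg^+=g$.

Every other gap of $g^+$ comes from a gap $i$ of $g$. Its index is $i$ if $i<j$,
and $i+1$ if $i\ge j$. If gap $i$ is bad, the corresponding faces of $g$ and of
$g^+$ are both zero. If it is good, then the first bad gap of $d_ig$ still has
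label $p_j$, so the same $c$ is used to split $d_ig$. This gap has index $j-1$
if $i<j$, and index $j$ if $i>j$. Hence
$$\begin{array}{lll}
d_i\,g^+=(d_ig)^+, & h(d_ig)=(-1)^{j-1}(d_ig)^+ & \text{if } i<j,\\[3pt]
d_{i+1}\,g^+=(d_ig)^+,\quad & h(d_ig)=(-1)^{j}(d_ig)^+\quad & \text{if } i>j.
\end{array}$$
(When $i=n$ and $j=0$, both sides of $d_{n+1}g^+=(d_ng)^+$ are
$(g_ng_0c^{-1},c,g_1,\ldots,g_{n-1})$.) In each case the two terms occur with
opposite signs in $bh(g)+hb(g)$. Only $(-1)^{2j}d_jg^+=g$ remains, so
$bh+hb=\id$.

Replacing $b$ by $b'$ omits just the terms belonging to the gap $i=n$. These
vanish or cancel each other, so $b'h+hb'=\id$ as well.
\end{proof}

\begin{ex}
Suppose that $g_0g_1\in R$ and $g_1g_0\notin R$, and let $c=c(g_1g_0)$. Then
$g=(g_0,g_1)$ has one bad gap, $h(g)=(g_0c^{-1},c,g_1)$, and
$$bh(g)=g-(g_0c^{-1},cg_1)+(g_1g_0c^{-1},c).$$
The second word lies in $F_0$, and the third is $-hb(g)$.
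\end{ex}

The decomposition follows from these two propositions.

\begin{theo}[\cite{T}, 3.4]\label{main}
Let $G$ be a discrete group and $k$ a commutative ring. The maps $\theta_\pi$
induce an isomorphism of graded modules
$$\bigoplus_{\pi\in R}HC_*^{\pi,\varepsilon,\varepsilon}(kG_\pi)
\stackrel{\sim}{\longrightarrow}HC_*(kG).$$
\end{theo}

\begin{proof}
The $F_m$ define sub-bicomplexes $CC(F_m)$ of $CC(C_*(kG))$. For $m\ge1$, the
quotient $CC(F_m)/CC(F_{m-1})$ is a first quadrant bicomplex with exact columns,
by Proposition \ref{layers}, so its total complex is exact. Thus all the
inclusions $CC(F_0)\subset CC(F_1)\subset\cdots$ induce isomorphisms on total
homology. A word of degree $n$ has only $n+1$ gaps, so $CC(F_{n+2})$ is the whole
bicomplex in total degrees up to $n+1$. Therefore $HC_n(F_0)\to HC_n(kG)$ is an
isomorphism for every $n$, and Proposition \ref{bottom} identifies $HC_n(F_0)$.
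\end{proof}

\begin{rmk}
The first column alone gives the same decomposition for Hochschild homology.
Also, $\theta_\pi$ takes its values in the direct summand of $C_*(kG)$ spanned
by the words whose labels are conjugate to $\pi$. Each $\theta_\pi$ therefore
induces an isomorphism onto the homology of its own summand, which is
Proposition 3.2 of \cite{T}.
\end{rmk}

\end{document}
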